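# Energy evolution in time-dependent nonlinear oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robnik and Romanovski showed that when a harmonic oscillator with sharp initial energy $E_0$ is driven parametrically, the distribution of the final energy $E_1$ is fixed by its mean, and the adiabatic invariant at the mean energy cannot decrease. They left the nonlinear theory open. Here we treat every oscillator $\ddot q+U'(q)+u(t)W'(q)=0$ with an analytic potential well $U$ and an analytic coupling $W$. The distribution is fixed by its mean if and only if the system is the purely forced harmonic oscillator or the oscillator $\ddot q+\omega^2(t)q=g/q^3$ with $g\ge0$. For the latter it is the arcsine law with variance $\mu^2=\frac12(E_0^2-g\omega_0^2)[(\bar E_1/E_0)^2-(\omega_1/\omega_0)^2]$. The irreversibility holds in exactly one further case, a harmonic oscillator with mixed driving. For every other system the final energy distribution can be brought arbitrarily close to any prescribed one within the well, and any finite number of its moments can be prescribed exactly. This is achieved by a cyclic $u(t)$ which is arbitrarily small, together with any given number of its derivatives.

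## 1. Introduction

When a parameter of a Hamiltonian system varies in time, phase points that start with the same energy end with different energies. For one degree of freedom the natural initial ensemble is the microcanonical one, which lies on the contour $\mathcal K_0$ of energy $E_0$ and is uniform in the angle variable. An infinitely slow change carries it to another contour with the same action. A process of finite duration $T$ produces instead a distribution $P$ of final energies $E_1$, with mean $\bar E_1$ and variance $\mu^2$. We ask what can be said about $P$ without knowing the driving law.

For the harmonic oscillator $\ddot q+\omega^2(t)q=0$, Robnik and Romanovski [1] proved that all moments of $P$ are functions of $\bar E_1$. In particular

$$\mu^2=\frac{E_0^2}{2}\left[\left(\frac{\bar E_1}{E_0}\right)^2-\left(\frac{\omega_1}{\omega_0}\right)^2\right],\tag{1}$$

where $\omega_0$ and $\omega_1$ are the initial and final frequencies. We call this property *universality*. It follows from (1) that no cyclic process lowers the mean energy, which we call *irreversibility*.

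In this paper we find all analytic oscillators, coupled linearly to one parameter through the potential, that have either property. We also determine what happens in the remaining ones. There the first moments obey no relation at all, however many of them are considered and however weak the driving is. The quartic, Duffing and Morse oscillators and the pendulum are of this kind. So are the isochronous anharmonic oscillators, with the single exception named in the abstract.

The proof has two steps. First, weak pulses separated by long pauses gather almost all of the ensemble into many small bunches of equal weight. Second, the same parameter steers each bunch to an energy of its own. The second step rests on a Poisson bracket identity, which also produces the list of exceptions.

Let us review the earlier work. Husimi [2] expressed the mean energy of the parametric oscillator through an adiabaticity parameter, recently extended to harmonic networks by Watanabe and Izumida [3]. Robnik, Romanovski and Stöckmann [4] identified the distribution of [1] as the arcsine law, and Kuzmin and Robnik [5] added an external force. Papamikos and Robnik [6] found numerically that the action at the mean energy can decrease in a slowly driven quartic oscillator. Andresas, Batistić and Robnik [7] studied sudden jumps and asked what can be said for general driving. Andresas and Robnik [8] derived growth laws for power potentials, and obtained the distribution numerically. Specially designed cycles that lower a microcanonical mean energy were given by Sato [9], Marathe and Parrondo [10], and Vaikuntanathan and Jarzynski [11]. The last two constructions divide the well by a barrier.

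In control theory, Agrachev and Sarychev [12] showed that finite ensembles of points are generically controllable. Kazandjian, Pozzoli and Sigalotti [13] proved small-time controllability of Liouville densities and of finite ensembles for two families of mechanical systems, using at least two specially chosen control potentials of unbounded amplitude. Our setting has one arbitrary control potential and arbitrarily small amplitude. We borrow two classical ideas. Bunching by a small modulation followed by a long drift is the principle of the klystron [14]. The passage from a rank condition and recurrence to controllability is due to Lobry, Krener and Bonnard (see [15], chapter 8).

## 2. Transition map and the general result

We take unit mass and write

$$H=H_0+u(t)W(q),\qquad H_0=\tfrac12p^2+U(q).\tag{2}$$

The functions $U$ and $W$ are real analytic on an open interval $J$, and $W$ is not constant. We assume that $U$ has a well. This means that on some interval $(q_-,q_+)\subset J$ containing a point $q_*$ we have $(q-q_*)U'(q)>0$ for $q\ne q_*$, and that $U$ has the same limit $E_+\le\infty$ at both ends. Put $E_-=U(q_*)$.

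The contours in the well with $E_-<E<E_+$ fill an annulus $D$. It carries analytic action-angle variables $(I,\phi)$ with frequency $\Omega(I)>0$. The initial ensemble $\nu_0$ is the measure $d\phi/2\pi$ on the contour $\mathcal K_0=\{I=I_0\}$.

Fix any integer $m\ge0$ and any $\eta>0$. A protocol is a smooth function $u$ on some interval $[0,T]$ which vanishes near both ends. It is *admissible* if

$$|u^{(j)}(t)|<\eta,\qquad j=0,1,\dots,m.\tag{3}$$

We assume that no solution escapes from $J\times\mathbb R$ in finite time under an admissible protocol. This holds, for example, if $U\ge0$, $U\to\infty$ at the finite ends of $J$, $|W|\le C(1+U)$ and $2C\eta\le1$. In that case $2(1+H)\ge p^2+1+U$ and $|\dot H|\le2C|\dot u|(1+H)$.

Each admissible protocol has a transition map $\Phi[u]:(q_0,p_0)\mapsto(q_1,p_1)$, and $E_1=H_0\circ\Phi[u]$. Since admissible protocols can be concatenated, these maps form a semigroup $\mathcal S$. It contains the free motion $R^t$ for $t>0$.

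Let $X_F=(F_p,-F_q)$ be the Hamiltonian vector field of $F$. For any protocol $u$, the multiple $\epsilon u$ is admissible when $|\epsilon|$ is small. Along a solution $z(t)$, the point $R^{-t}z(t)$ then moves with the Hamiltonian $\epsilon u(t)\,W\circ R^t$. Hence, uniformly on compact sets,

$$\Phi[\epsilon u]=R^T\circ\big(\mathrm{id}+\epsilon X_{F_u}+O(\epsilon^2)\big),\qquad F_u=\int_0^Tu(t)\,W\circ R^t\,dt.\tag{4}$$

By a *short pulse* we mean a protocol $u\ge0$ with $\int u\,dt=1$ and small $T$. For short pulses $X_{F_u}\to X_W$ locally uniformly as $T\to0$.

Three types of system are exceptional. Up to a shift of $q$, a constant factor in $W$ and additive constants, they are

$$\begin{array}{lll}
\text{(a)}&U=\frac12\omega_0^2q^2+\dfrac{g}{2q^2},\quad g\ge0,&W=\frac12q^2;\\[2mm]
\text{(b)}&U=\frac12\omega_0^2q^2,&W=q;\\[1mm]
\text{(c)}&U=\frac12\omega_0^2q^2,&W=\frac12q^2+bq,\quad b\ne0.
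\end{array}$$

We compare distributions by the Kantorovich distance $d$, the $L^1$ distance between their cumulative distribution functions. For distributions on a common compact interval, convergence in $d$ is weak convergence.

**Theorem.** *Let $E_0\in(E_-,E_+)$, $m$ and $\eta$ be arbitrary.*

*(i) For types (a) and (b), $\bar E_1\ge E_0$ and $P$ has the density*

$$\frac1{\pi\sqrt{2\mu^2-(E_1-\bar E_1)^2}},\qquad |E_1-\bar E_1|<\sqrt2\,\mu,\tag{5}$$

*or is a delta function if $\mu=0$. The variance is the function of $\bar E_1$ given in (9) and (10) below.*

*(ii) For type (c), $\bar E_1\ge E_0$ and $P$ belongs to a four-parameter family, but it is not determined by $\bar E_1$.*

*(iii) Suppose the system is of none of these types. Let $P_*$ be any probability distribution whose support is a compact subset of $(E_-,E_+)$ with at least $N\ge1$ points, and let $\delta>0$. Then there is an admissible protocol for which*

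$$d(P,P_*)<\delta,\qquad \overline{E_1^{\,l}}=\int E^l\,dP_*(E),\quad l=1,\dots,N.\tag{6}$$

Thus universality holds exactly for (a) and (b), and irreversibility holds exactly for (a), (b) and (c). The system of [1] is (a) with $g=0$. Its most direct nonlinear analogue, $\ddot q+\omega^2(t)V'(q)=0$, has $U=\omega_0^2V$ and $W=V$, and so falls under (iii) whenever $V$ is not quadratic.

We prove (i) and (ii) in section 3, and (iii) in sections 4–6.

## 3. The exactly solvable cases

### 3.1. The singular oscillator: type (a)

The equation of motion is $\ddot q+\omega^2(t)q=g/q^3$. In this subsection $\omega(t)$ is unrestricted and need not return to its initial value.

We first recall the case $g=0$ from [1, 4]. The transition map is linear with unit determinant. So $E_1/E_0$ is a positive quadratic form in $(\cos\theta,\sin\theta)$, where $\theta$ is the initial phase, and its determinant is $\omega_1^2/\omega_0^2$. If $2\kappa$ is its trace, then

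$$\frac{E_1}{E_0}=e(\theta)=\kappa+\sqrt{\kappa^2-\omega_1^2/\omega_0^2}\,\cos(2\theta-\theta_0),\qquad \kappa\ge\frac{\omega_1}{\omega_0}.\tag{7}$$

For $g>0$ we use the known fact [16] that $|q|$ is the radius of a planar isotropic oscillator with frequency $\omega(t)$ and angular momentum $\sqrt g$. The initial contour is the radial motion on the ellipse

$$x=\omega_0^{-1}\sqrt{2E_x}\cos\theta,\qquad y=\omega_0^{-1}\sqrt{2E_y}\sin\theta,$$

where $E_x+E_y=E_0$ and $4E_xE_y=g\omega_0^2$. Its angle variable is $\phi=2\theta$. The two Cartesian components evolve independently, so

$$E_1=E_x\,e(\theta)+E_y\,e(\theta-\tfrac\pi2)=\kappa E_0+(E_x-E_y)\sqrt{\kappa^2-\omega_1^2/\omega_0^2}\,\cos(\phi-\theta_0).\tag{8}$$

This gives (5) with $\bar E_1=\kappa E_0$ and

$$\mu^2=\frac{E_0^2-g\omega_0^2}{2}\left[\left(\frac{\bar E_1}{E_0}\right)^2-\left(\frac{\omega_1}{\omega_0}\right)^2\right].\tag{9}$$

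The action is $\frac12(E/\omega-\sqrt g)$, and by (7) its mean never decreases. For the same $\omega(t)$, the variance (9) is the harmonic variance (1) multiplied by $1-g\omega_0^2/E_0^2$. The WKB formulae of [1] for the variance therefore carry over with this factor.

### 3.2. The forced oscillator: type (b)

This case and the next are covered by the formulae of [5], and we derive only what we need. For $z=\omega_0q+\mathrm ip$ the transition map is $z_1=e^{-\mathrm i\omega_0T}z_0+\zeta$ with a constant $\zeta$. Hence

$$E_1=E_0+\tfrac12|\zeta|^2+\sqrt{2E_0}\,|\zeta|\cos(\phi-\phi_0).$$

This gives (5), the inequality $\bar E_1\ge E_0$, and

$$\mu^2=2E_0(\bar E_1-E_0).\tag{10}$$

### 3.3. Mixed driving: type (c)

Now the transition map is an area-preserving linear map followed by a translation $\zeta$. So $E_1$ is a trigonometric polynomial of degree at most two in $\phi$. Up to a shift of $\phi$ it has four parameters. By (7), $\bar E_1=\kappa E_0+H_0(\zeta)\ge E_0$, and equality forces $E_1\equiv E_0$.

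On $\mathcal K_0$ the function $W$ contains both the first and the second harmonic. The integrals $\int ue^{\mathrm i\omega_0t}dt$ and $\int ue^{2\mathrm i\omega_0t}dt$ can be prescribed independently. By (4) we may therefore choose $u$ so that the protocol $\epsilon u$ gives

$$E_1-E_0=\epsilon(\cos\phi+\cos2\phi)+O(\epsilon^2),\qquad \overline{(E_1-\bar E_1)^3}=\tfrac34\epsilon^3+O(\epsilon^4).$$

The difference $\bar E_1-E_0$ is continuous in $\epsilon$, vanishes at $\epsilon=0$, and is positive for small $\epsilon\ne0$. It therefore takes the same value at some small positive and some small negative $\epsilon$. The two third central moments have opposite signs, so $\bar E_1$ does not determine $P$. Parts (i) and (ii) are proved.

## 4. Application of Poisson brackets to finitely many phase points

From now on the system is of none of the types (a), (b), (c).

### 4.1. The algebra generated by the driving

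Let $\{F,G\}=F_qG_p-F_pG_q$, and let $\mathcal L$ be the Lie algebra generated by $H_0$, $W$ and the constants. For functions $f,v,w$ of $q$ alone,

$$\{f,H_0\}=pf',\qquad\{f,pv\}=vf',\qquad\{pv,pw\}=p(v'w-vw').\tag{11}$$

We first show that *$\mathcal L$ contains a function $f(q)$ with $f'''\not\equiv0$.* Suppose, on the contrary, that all functions of $q$ in $\mathcal L$, including $W$, are polynomials of degree at most two. We use the implications

$$q\in\mathcal L\ \Rightarrow\ U'=\{H_0,p\}\in\mathcal L,\qquad q^2\in\mathcal L\ \Rightarrow\ 2U+qU'=2H_0-\{qp,H_0\}\in\mathcal L.\tag{12}$$

If $\mathcal L$ contains a polynomial of degree exactly two, we shift $q$ so that this polynomial is $q^2$, up to a factor and a constant. Then $2U+qU'$ has degree at most two, and integration gives

$$U=\alpha q^2+\beta q+\gamma+\frac g{2q^2},\qquad 2U+qU'=4\alpha q^2+3\beta q+2\gamma.\tag{13}$$

If $\beta\ne0$, then $q\in\mathcal L$, hence $U'\in\mathcal L$, and so $g=0$. Thus $\beta g=0$. The existence of a well forces $\alpha>0$ and $g\ge0$.

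If $W$ has degree two, we apply this to $W$ and obtain type (a) or (c). If $W$ has degree one, then $U'\in\mathcal L$, so $U$ is a polynomial of degree at most three. Degree three would put the quadratic $U'$ in $\mathcal L$, which contradicts (13). So the system is of type (b). All these cases have been excluded, and therefore $f$ exists. We fix one such $f$.

Next we show that, *for every polynomial $Q$,*

$$p\,f'\,Q(f'')\in\mathcal L,\qquad f'^2\,Q(f'')\in\mathcal L.\tag{14}$$

Indeed, (11) gives the identity

$$\{\{f,pv\},H_0\}-\{pv,pf'\}=2pvf''.\tag{15}$$

So $pv\in\mathcal L$ implies $pvf''\in\mathcal L$. Starting from $v=f'$ we obtain the first family in (14), and its brackets with $f$ give the second.

### 4.2. The rank at $n$ points

If both $U$ and $W$ are even about $q_*$, let $\sigma(q,p)=(2q_*-q,-p)$. Otherwise let $\sigma$ be the identity. In both cases $\sigma$ preserves $D$ and $H_0$, and commutes with the motion. Define

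$$D_n=\{\mathbf z=(z_1,\dots,z_n)\in D^n:\ z_i\ne z_j\text{ and }z_i\ne\sigma z_j\text{ for }i\ne j\}.$$

This open set is connected, because the removed submanifolds have codimension two. Maps and vector fields act on $\mathbf z$ componentwise. We claim that

$$\{X_F(\mathbf z):F\in\mathcal L\}=\mathbb R^{2n}\qquad\text{for every }\mathbf z\in D_n.\tag{16}$$

We use Nagano's theorem [17]. For a Lie algebra of analytic vector fields, each point lies on a connected immersed analytic submanifold which is invariant under the fields and whose tangent space is everywhere their span. Let $M\subset D_n$ be this submanifold for $\mathbf z$. It suffices to prove that the span is $\mathbb R^{2n}$ at one point of $M$.

Consider a point at which

$$f'(q_i)f'''(q_i)\ne0\ \text{ for all }i,\qquad f''(q_i)\ne f''(q_j)\ \text{ for }i\ne j.\tag{17}$$

The values of $Q$ and $Q'$ at the $n$ numbers $f''(q_i)$ can be prescribed freely. The first family in (14) then gives arbitrary velocities $\dot q_i=f'Q(f'')$. The second gives $\dot q_i=0$ and arbitrary $\dot p_i$. So the span is full at such a point.

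A finite product of nonzero analytic functions on the connected manifold $M$ is nonzero. It is therefore enough to show that no single condition in (17) fails identically on $M$. For $f'(q_i)f'''(q_i)$ this is clear, since the free motion makes $q_i$ sweep an interval.

Suppose that $f''(q_1)\equiv f''(q_2)$ on $M$. Choose a point of $M$ where $f'''(q_1)f'''(q_2)W'(q_2)p_2\ne0$. Near it we have $q_1=\chi(q_2)$ on $M$, with $\chi$ analytic and $\chi'\ne0$. Differentiating twice along $X_{H_0}$ gives

$$p_1=\chi'(q_2)p_2,\qquad -U'(q_1)=\chi''(q_2)p_2^2-\chi'(q_2)U'(q_2).$$

Now differentiate the second equation along $X_W$, which leaves the coordinates $q_i$ fixed. The result is $\chi''(q_2)p_2W'(q_2)=0$. So $\chi$ is affine, with some slope $c\ne0$. By analyticity $q_1-cq_2$ is constant on all of $M$. Differentiating this relation along $X_{H_0}$ and $X_W$, we find everywhere on $M$

$$p_1=cp_2,\qquad U'(q_1)=cU'(q_2),\qquad W'(q_1)=cW'(q_2).\tag{18}$$

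In the free motion $q_2$ passes through $q_*$. At that moment $U'(q_1)=0$, so $q_1=q_*$ too. Hence $q_1-q_*=c(q_2-q_*)$, and $f''(q_*+cx)=f''(q_*+x)$ for small $x$. Since $f''$ is not constant, its Taylor series shows that $c=\pm1$.

If $c=1$, then $z_1=z_2$. If $c=-1$, then (18) shows that $U$ and $W$ are even about $q_*$, and $z_1=\sigma z_2$. Neither is possible in $D_n$. This proves (16).

### 4.3. Exact steering of $n$ points

We now prove the following statement.

**(S)** *For any $\mathbf z,\mathbf y\in D_n$ there is a smooth finite-parameter family $\Phi_\theta\in\mathcal S$ such that $\Phi_{\theta_0}\mathbf z=\mathbf y$ and the map $\theta\mapsto\Phi_\theta\mathbf z$ has rank $2n$ at $\theta_0$.*

The argument is the classical one, and we give it in full because of the constraint (3).

Let $Z$ be the closure in $D_n$ of $\mathcal S\mathbf z\cap D_n$. If $\mathbf x\in Z$, $\Phi\in\mathcal S$ and $\Phi\mathbf x\in D_n$, then $\Phi\mathbf x\in Z$. The free motion of $\mathbf x$ is quasiperiodic, so $R^{t_j}\mathbf x\to\mathbf x$ for some sequence $t_j\to\infty$. Hence $R^{-t}\mathbf x=\lim R^{t_j-t}\mathbf x\in Z$, and $Z$ is invariant under the free motion in both directions of time.

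By (4), $Z$ therefore contains points $\mathbf x\pm\epsilon X_{F_u}(\mathbf x)+O(\epsilon^2)$. Taking shorter and shorter pulses, we obtain

$$\operatorname{dist}\big(\mathbf x\pm\epsilon X_W(\mathbf x),Z\big)=o(\epsilon)\qquad\text{for all }\mathbf x\in Z.$$

By Nagumo's theorem [18], a relatively closed set that satisfies this condition for a locally Lipschitz field is invariant under its flow. So $Z$ is invariant under the local flows of $\pm X_W$ and $\pm X_{H_0}$. By the Chow–Rashevskii theorem [15], such flows connect any two points of a connected manifold if the iterated brackets of the fields span every tangent space. In view of (16), $Z=D_n$.

Next consider all smooth families $\Theta_\theta\in\mathcal S$ with $\Theta_\theta^{-1}\mathbf y\in D_n$. Choose a family and a parameter value for which the rank $\rho$ of $\theta\mapsto\Theta_\theta^{-1}\mathbf y$ is maximal. The rank is constant nearby, so the image of a small neighbourhood is a submanifold $\Sigma$ of dimension $\rho$.

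If $X_{H_0}$ were not tangent to $\Sigma$ at some point, the family $\Theta_\theta R^t$, with the additional parameter $t>0$, would have rank $\rho+1$. If $X_W$ were not tangent, then by (4) the same would hold at $\epsilon=0$ for $\Theta_\theta\Phi[\epsilon u]$ with a short pulse $u$. So both fields, and with them all their brackets, are tangent to $\Sigma$. By (16), $\rho=2n$ and $\Sigma$ is open.

Since $Z=D_n$, there are $\Psi\in\mathcal S$ and $\theta_0$ with $\Psi\mathbf z=\Theta_{\theta_0}^{-1}\mathbf y\in\Sigma$. Put $\Phi_\theta=\Theta_\theta\Psi$. Differentiating the identity $\Theta_\theta(\Theta_\theta^{-1}\mathbf y)=\mathbf y$ shows that $\theta\mapsto\Phi_\theta\mathbf z$ has rank $2n$ at $\theta_0$. This proves (S).

## 5. Bunching of the phases

Statement (S) concerns finitely many points, whereas $\nu_0$ is spread over a curve. The link between the two is the following.

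**(B)** *For arbitrarily large integers $k$ there are maps $\Psi_i\in\mathcal S$, $i=1,2,\dots$, such that the images $\nu_i$ of $\nu_0$ under $\Psi_i$ are supported in one compact set and converge weakly to the measure with weight $1/k$ at each of the points $(I_0,2\pi j/k)$, $j=1,\dots,k$.*

### 5.1. Infinitesimal moves

Let a semigroup of continuous maps act on the phase space or on a circle. Call a smooth vector field $X$ on an open subset *available* if, on each compact part of that subset, the semigroup contains maps $\mathrm{id}+hX+o(h)$ as $h\downarrow0$, with uniform error. We need three standard facts.

1. The forward flow of an available field is a uniform limit of maps of the semigroup, on any compact set on which it is defined. This is Euler's method. The errors obey $e_{j+1}\le(1+Lh)e_j+o(h)$, where $L$ is a Lipschitz constant of $X$, and so they are $o(1)$ after $O(1/h)$ steps.
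2. Available fields form a convex cone, closed under locally uniform convergence. Sums are obtained by composition, and limits by a diagonal choice.
3. If $\pm X$ and $\pm Y$ are available, so are $\pm[X,Y]$. This follows from fact 1 applied to the commutator of the flows for time $\sqrt h$.

### 5.2. The twist

We need a rotation whose speed depends on the action. We show that *there is an analytic function $G(I)$, with $G'$ not constant, whose forward Hamiltonian flow is a limit of maps of $\mathcal S$, uniformly on compact subsets of $D$.*

If $\Omega$ is not constant, we take $G=H_0$.

Suppose that $\Omega$ is constant. The free motion on $D$ is then periodic, so $R^{-t}$ coincides on $D$ with a map of $\mathcal S$. Hence $\pm X_{H_0}$ are available on $D$. By (4) so are $\pm X_{F_u}$, and in the limit $\pm X_W$. By facts 2 and 3, $X_F$ is available for every $F\in\mathcal L$. Conjugation with $R^t$ makes $X_{F\circ R^t}$ available. By fact 2, so is the field of the angle average $G(I)$ of $F$.

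By (14) we may take

$$F=f'(q)^2\,\big(f''(q)-f''(q_*)\big)^4.\tag{19}$$

This function is nonnegative, vanishes on no interval, and is $O((q-q_*)^4)$. The amplitude of an oscillation is at most the period times the maximal speed $\sqrt{2\Omega I}$. Thus $0<G(I)=O(I^2)$ as $I\to0$. Such a function is not affine, and fact 1 completes the argument.

### 5.3. Limiting maps of the initial contour

Let $\Gamma$ be the set of maps $\mathcal K_0\to\mathcal K_0$ which are uniform limits of restrictions of maps of $\mathcal S$. These limits need not be invertible. The set $\Gamma$ is closed and contains all rotations. It is also a semigroup. To approximate $\gamma_2\gamma_1$, first choose an approximation $\Phi_2$ of $\gamma_2$, and then use the uniform continuity of $\Phi_2$ near $\mathcal K_0$ to choose the approximation of $\gamma_1$.

By section 5.2 there are an integer $r\ge1$ and a constant $c\ne0$ such that

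$$G'(I)=G'(I_0)+c(I-I_0)^r+O\big((I-I_0)^{r+1}\big).$$

Since $W$ is not constant on $\mathcal K_0$, a short pulse $u$ gives $w(\phi)=-\partial_\phi F_u(I_0,\phi)\not\equiv0$.

We now perform three operations. First we apply $\Phi[\epsilon u]$. By (4), it changes the action by $\epsilon w(\phi)+O(\epsilon^2)$ and the angle by a constant plus $O(\epsilon)$. Then we follow the flow of $G$ for the time $\tau\epsilon^{-r}$, which adds a constant plus $\tau cw(\phi)^r+O(\epsilon)$ to the angle. Finally we cancel the constants modulo $2\pi$ by a free motion lasting at most one period, at the cost of a further error $O(\epsilon)$. Letting $\epsilon\to0$, we find that $\Gamma$ contains

$$\phi\mapsto\phi+\tau v(\phi),\qquad v=cw^r,\qquad\text{for all }\tau\ge0.\tag{20}$$

The function $w$ has zero mean, so it vanishes somewhere but not everywhere. Hence $v$ is not constant.

Consider the fields on the circle that are available for $\Gamma$. They include $v$ and all constants, and the translates of an available field are available. If $a(\phi)=\sum a_je^{\mathrm ij\phi}$ is available, then by fact 2 so is

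$$\frac1{2\pi}\oint a(\phi+\theta)\big(1+\cos(k\theta+\alpha)\big)\,d\theta-a_0=\operatorname{Re}\big(a_ke^{\mathrm i(k\phi-\alpha)}\big).\tag{21}$$

Let $\Lambda$ be the set of $k\ge1$ such that $a_k\ne0$ for some available $a$. It is not empty. By (21), all the fields $A\sin(k\phi+\alpha)$ with $k\in\Lambda$ are available.

We claim that $\Lambda$ is unbounded. Suppose first that $\Lambda=\{k\}$. Then $v$ is a constant plus a single harmonic. Composing (20) with rotations, we see that $\Gamma$ contains $\gamma_s(\phi)=\phi+s\sin k\phi$ for every real $s$. But

$$\gamma_{-s}\gamma_s(\phi)=\phi-\tfrac12ks^2\sin2k\phi+O(s^3),$$

so $2k\in\Lambda$, a contradiction. Thus $\Lambda$ has at least two elements. For distinct $k,l\in\Lambda$, the bracket of the fields $\sin k\phi$ and $\sin l\phi$ is

$$\tfrac12(l-k)\sin(k+l)\phi+\tfrac12(l+k)\sin(k-l)\phi.$$

By fact 3, $k+l\in\Lambda$. So $\Lambda$ has no largest element.

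For $k\in\Lambda$ the flow of $\dot\phi=-\sin k\phi$ belongs to $\Gamma$, by fact 1. As time tends to infinity, it contracts $k$ open arcs of length $2\pi/k$ to the points $2\pi j/k$. Choose $\Psi_i\in\mathcal S$ within distance $1/i$ on $\mathcal K_0$ of this flow at time $i$. This proves (B).

## 6. Construction of a general energy distribution

We can now prove part (iii). We use twice the following consequence of the inverse function theorem. Suppose that maps $M_i$ converge to $M$ in $C^1$ near a point $\xi_0$ at which $dM$ is surjective. Then for large $i$ there are points $\xi_i\to\xi_0$ at which $M_i(\xi_i)=M(\xi_0)$ and $dM_i$ is surjective.

We first replace $P_*$ by a distribution of $n$ equal weights with the same $N$ moments. For $\xi\in\mathbb R^N$ put

$$\chi_\xi(E)=E+\sum_{s=1}^N\xi_sE^{s-1}.$$

At $\xi=0$, the moments $\int\chi_\xi^{\,l}\,dP_*$, $l=1,\dots,N$, have the Jacobian matrix

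$$l\int E^{l+s-2}\,dP_*,\qquad l,s=1,\dots,N.$$

Apart from the factors $l$, this is the Gram matrix of $1,E,\dots,E^{N-1}$. It is invertible because the support of $P_*$ has at least $N$ points.

Approximate $P_*$ by weights $1/n$ at its quantiles of order $(j-\frac12)/n$. The corresponding moment maps converge in $C^1$ as $n\to\infty$, so a small $\xi$ corrects their moments exactly. For every large $n$ we thus obtain energies $e_1,\dots,e_n\in(E_-,E_+)$ such that $P_n=\frac1n\sum_j\delta_{e_j}$ satisfies

$$d(P_n,P_*)<\frac\delta2,\qquad\frac1n\sum_{j=1}^ne_j^l=\int E^l\,dP_*,\quad l=1,\dots,N.\tag{22}$$

Moreover, the $N$ sums in (22), as functions of $e_1,\dots,e_n$, have rank $N$ there.

Now choose a large $k$ in (B). If $\sigma$ is not the identity, it acts on $\mathcal K_0$ as $\phi\mapsto\phi+\pi$. The $k$ limit points therefore fall into $n=k$ or $n=k/2$ classes under $\sigma$, all of equal weight. We take $k$ so large that (22) is available for this $n$. One point from each class gives $\mathbf z\in D_n$. Choose $\mathbf y\in D_n$ with $H_0(y_j)=e_j$, and take the family $\Phi_\theta$ from (S).

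Points of the same class have the same final energy. So, after $\Phi_\theta$, the limit ensemble of (B) has the energy moments

$$M^{(l)}(\theta)=\frac1n\sum_{j=1}^nH_0(\Phi_\theta z_j)^l,\qquad l=1,\dots,N.$$

At $\theta_0$ they equal the moments of $P_*$. They have rank $N$ there, by (S), by the rank statement after (22), and because $dH_0\ne0$ on $D$.

With this family fixed, consider the admissible protocols with transition maps $\Phi_\theta\Psi_i$. Applied to the actual ensemble $\nu_0$, they give the moments

$$M_i^{(l)}(\theta)=\int H_0(\Phi_\theta z)^l\,d\nu_i(z).\tag{23}$$

The integrands and their derivatives in $\theta$ are continuous, and the measures $\nu_i$ converge weakly on a fixed compact set. Hence $M_i\to M$ in $C^1$ near $\theta_0$. So there are parameters $\theta_i\to\theta_0$ for which (23) equals the $l$-th moment of $P_*$ exactly, for all $l\le N$.

The corresponding energy distributions lie in a fixed compact interval and converge weakly to $P_n$. For large $i$ they are within $\delta/2$ of $P_n$, and (22) gives (6). The theorem is proved.

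## 7. Discussion and conclusions

We have found the exact range of the universality and irreversibility of [1] among the analytic oscillators (2). Both extend to the nonlinear family (a), where (9) replaces (1). Outside the types (a), (b) and (c), the final distribution is arbitrary in the sense of (6). Taking $N=1$, every mean energy in $(E_-,E_+)$ is attained exactly. So almost all the energy of a microcanonical ensemble can be extracted by an arbitrarily weak cyclic modulation, without the barriers used in [10, 11]. Taking larger $N$, no moment is a function of the preceding ones.

The dependence of the frequency on the energy is not what separates the two behaviours. By section 5.2, a non-exceptional isochronous oscillator acquires a twist from the driving itself. The criterion is whether $\mathcal L$ contains a function of $q$ that is not a polynomial of degree at most two.

There is no conflict with Liouville's theorem. The image of $\mathcal K_0$ encloses the original area, but the parts of it between the bunches carry almost no weight. Nor is there a conflict with the adiabatic theorem, because the duration $T$ is unrestricted. Our proof gives no estimate of $T$ in terms of $\eta$ and $\delta$.

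Some regularity of the potential is necessary for the classification. Let $U=W$ be quadratic on each side of the origin, with two different curvatures. The transition map then preserves area and commutes with dilations, so it has the form $(I,\phi)\mapsto(I/\psi'(\phi),\psi(\phi))$ with $\psi$ a circle homeomorphism. This gives $\overline{E_0/E_1}=1$, and hence $\bar E_1\ge E_0$ by Jensen's inequality, although the system is not in our list.

The classification for finitely smooth potentials, the time needed to reach a given distribution, and the case of several degrees of freedom are not settled here.
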